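# False complex multiplication without computing Mordell–Weil groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bosman, Bruin, Dujella and Najman proved that an elliptic curve has false complex multiplication if it has a point of order 13, 16 or 18 over a quadratic field, or a point of order 22 over a quartic field. For the orders 13, 18 and 22 its rank is therefore even. We give one short proof of all four cases. It uses no equations of modular curves, no zeta functions of modular curves and no computer calculation.

## 1. Introduction

Let $F$ be an étale $\mathbb Q$-algebra of degree 2. Following [BBDN], an elliptic curve $E$ over a number field $L$ has *false complex multiplication by $F$* if $F$ embeds in $\mathbb Q\otimes\operatorname{End}_K(\operatorname{Res}_{L/K}E)$ for some subfield $K$ with $[L:K]=2$.

Throughout, $(N,d,a,k,p)$ is one of the rows below. The last two columns are used only in the proof.

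| $N$ | $d$ | $a$ | $k$ | $p$ |
|---|---|---|---|---|
| 13 | 2 | $-1$ | 5 | 5 |
| 16 | 2 | $1$ | 7 | 3 |
| 18 | 2 | $-2$ | 4 | 5 |
| 22 | 4 | $-2$ | 8 | 3 |

**Theorem.** *Let $E$ be an elliptic curve over a number field $L$ of degree at most $d$, and let $P\in E(L)$ have order $N$. Then $[L:\mathbb Q]=d$, and $L$ has an automorphism $\sigma$ of order 2, with fixed field $K$, such that:*

1. *There is an $L$-isogeny $\mu\colon E\to E^\sigma$ of degree $|a|$ with $\mu^\sigma\mu=a$. In particular $E$ is a $K$-curve over $L$.*
2. *The algebra $\mathbb Q\otimes\operatorname{End}_K(\operatorname{Res}_{L/K}E)$ contains $\mathbb Q[T]/(T^2-a)$. Thus, for $N=13,16,18,22$, the curve $E$ has false complex multiplication by $\mathbb Q(\sqrt{-1})$, $\mathbb Q\times\mathbb Q$, $\mathbb Q(\sqrt{-2})$, $\mathbb Q(\sqrt{-2})$ respectively.*
3. *If $a<0$, then $E(L)$ has even rank and every real place of $K$ splits in $L$. In particular $L$ is real for $N=13$ and $N=18$.*

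This contains all four parts of the main theorem of [BBDN] (Theorem 9 there) and its corollary on ranks.

### Previous work

The proof in [BBDN] treats the levels separately.

* For $N=13,16,18$ it determines $J_1(N)(\mathbb Q)$ by a machine 2-descent, a zeta function computation and an enumeration of cuspidal divisors. For $N=13,18$ it uses explicit equations to identify the hyperelliptic involution and to show that $L$ is real.
* For $N=22$ it uses Kato's theorem with a modular symbols computation, the classification of torsion over quadratic fields, Cremona's tables and the Castelnuovo–Severi inequality. It then computes the zeta function of the genus 6 curve $X_1(22)_{\mathbb F_3}$ and counts points on its fourth symmetric power.

Bruin and Najman [BN] later showed that for $N=16$ the curve $E$ is a base change from $\mathbb Q$. Matsuda [Mat] extended the cases $N=13,16,18$ to certain multiquadratic fields, using [BBDN] and further machine computations of Mordell–Weil groups. I know of no earlier proof of the full theorem other than that of [BBDN].

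### What is new

The contribution is the proof. We use the same involution $\iota$ of $X_1(N)$ as [BBDN], and show directly that it preserves every non-cuspidal Galois orbit of size at most $d$. Two arguments replace the computations.

* On non-cuspidal points of degree at most $d$ over $\mathbb F_p$, the involution $\iota$ acts as a power of Frobenius. The isogeny that proves this is Verschiebung minus Frobenius (Lemma 3). As a result we need only the finiteness of $J_1(N)(\mathbb Q)$, and not its order or generators.
* One inequality gives $L(f,1)\ne0$ for all the relevant newforms, without computing any of them (Lemma 4).

The absence of points of degree less than $d$ comes out of the proof, so no classification of torsion groups is used.

The other ideas are known. Comparing a divisor with a cuspidal divisor having the same reduction is standard in rank zero; see [DN]. Sieving with an involution is used computationally in [AKM]. The zero count in Lemma 2 is classical. The link between the sign of $a$ and the reality of $L$ goes back to Serre [R, §7].

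### Results quoted

Write $X=X_1(N)$, $Y=Y_1(N)$ and $J=J_1(N)$. Besides textbook facts on elliptic curves [S], we use the following general results.

**(A)** The curve $X$ is smooth and projective over $\mathbb Z[1/N]$, and $Y$ is the fine moduli scheme of pairs $(E,P)$ with $P$ of order $N$. The cusps form a finite étale $\mathbb Z[1/N]$-scheme, and at least one cusp is rational [DR].

**(B)** A divisor of degree 0 supported on the cusps has finite order in $J$ (Manin–Drinfeld [D]).

**(C)** For an abelian variety with good reduction over a finite unramified extension of $\mathbb Q_p$, with $p$ odd, reduction is injective on the torsion points defined over that field [Kz, Appendix].

**(D)** Let $f=\sum c_ne^{2\pi inz}$ be a normalized newform of weight 2 on $\Gamma_1(M)$. Then $|c_n|\le\tau(n)\sqrt n\le 2n$, where $\tau(n)$ is the number of divisors of $n$. If $M$ is even, then $|c_2|\le\sqrt2$. Also $f(-1/(Mz))=wMz^2\,\overline{f(-\bar z)}$ for a constant $w$ [Mi, §§4.5–4.6].

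**(E)** If $L(f,1)\neq0$ for every newform $f$ of weight 2 on $\Gamma_1(M)$ and every $M\mid N$, then $J(\mathbb Q)$ is finite (Kato [Ka, Corollary 14.3]).

The deep input is (E). It is also used in [BBDN], at level 22; we apply it at all four levels.

## 2. The involution

Put $m=|a|$. In every row of the table,
$$k^2\equiv a \pmod N,\qquad \gcd(k,N)=m,\qquad 4m^2<N.$$

Call two geometric points $(E,P)$ and $(E',P')$ of $Y$ *linked* if there are isogenies $\mu\colon E\to E'$ and $\mu'\colon E'\to E$ of degree $m$ with
$$\mu P=kP',\qquad \mu'P'=kP .$$

Two isogenies of degree at most $m^2$ from $E$ to the same curve are equal if they agree on $P$. Indeed, their difference kills $P$ and has degree at most $4m^2<N$. Since $\mu'\mu P=k^2P=aP$, we conclude that
$$\mu\text{ and }\mu'\text{ are unique, and }\ \mu'\mu=a. \tag{1}$$

**Lemma 1.** *There is an involution $\iota$ of $Y$ over $\mathbb Z[1/N]$ such that $x$ and $x'$ are linked if and only if $x'=\iota x$.*

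*Proof.* If $m=1$, put $\iota(E,P)=(E,k^{-1}P)$. A link is given by $\mu=1$ and $\mu'=a$. Conversely, in any link $\mu$ is an isomorphism $(E,k^{-1}P)\to(E',P')$.

If $m=2$, write $N=2n$, so that $n$ is odd and prime to $k$. Let $\mu\colon E\to E'=E/\langle nP\rangle$ be the quotient map, put $\mu'=-\hat\mu$, and let $Q$ generate $\ker\mu'$. The point $\mu P$ has order $n$. Put
$$\iota(E,P)=(E',P'),\qquad P'=Q+k^{-1}\mu P,$$
with $k$ inverted modulo $n$. Then $kP'=\mu P$, and $\mu'P'=k^{-1}(-2P)=k^{-1}k(kP)=kP$ because $kP$ has order $n$. So this is a link.

Conversely, in any link $\mu(nP)=nkP'=0$, so $\mu$ is the quotient map above. By (1), $\mu'=-\hat\mu$, and likewise $\mu'(nP')=0$. Thus $nP'=Q$ and $kP'=\mu P$, which determines $P'$.

Both constructions work in families, so they define a morphism $\iota\colon Y\to Y$. Being linked is symmetric, so $\iota^2=1$. ∎

We also write $\iota$ for the induced involution of $X_{\mathbb Q}$.

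**Lemma 2.** *Every function $g\colon X_{\mathbb C}\to\mathbb P^1$ of degree at most $d$ satisfies $g\circ\iota=g$.*

*Proof.* It suffices to find $2d+1$ fixed points of $\iota$. After a Möbius transformation, $g$ is finite at these points. Then $g-g\circ\iota$ has at least $2d+1$ zeros and at most $2d$ poles, so it is zero.

Suppose $a<0$. Let $\mathcal O=\mathbb Z[\sqrt a]$ and $E=\mathbb C/\mathcal O$. The two ideals $I_\pm=(N,\sqrt a\mp k)$ satisfy $E[I_\pm]\cong\mathcal O/I_\pm\cong\mathbb Z/N\mathbb Z$. If $P$ generates $E[I_\pm]$, then $\mu=\mu'=\pm\sqrt a$ links $(E,P)$ to itself. The two subgroups differ because $N\nmid 2k$. This gives at least $2\varphi(N)/|\mathcal O^\times|$ fixed points, which is $6,6,10$ for $N=13,18,22$.

Suppose $N=16$. The cusps are the vectors $(u,v)$ of order 16 in $(\mathbb Z/16\mathbb Z)^2$, modulo $(u,v)\sim\pm(u+jv,v)$ for $j\in\mathbb Z$ [DS, §3.8]. The diamond operator $\iota$ multiplies them by $7$. For $u$ odd and $v$ even, $7(u,v)=-(u+8,v)$. So $\iota$ fixes the six cusps $(1,2)$, $(1,6)$, $(1,4)$, $(3,4)$, $(1,8)$, $(3,8)$. ∎

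## 3. The involution modulo $p$

For a power $r$ of $p$, a superscript $(r)$ denotes conjugation by $c\mapsto c^r$.

**Lemma 3.** *Let $y\in Y(\mathbb F_q)$, where $q=p^i$ and $i\le d$. Then $N\in\{18,22\}$, $i=d$, and $\iota y=y^{(r)}$ for $r=p^{d/2}$.*

*Proof.* Write $y=(E,P)$. Let $\pi$ be the $q$-Frobenius endomorphism of $E$, and let $t$ be its trace. Then $N\mid q+1-t$ and $t^2\le4q$. These conditions leave seven possibilities:

| $N$ | $(q,t)$ |
|---|---|
| 13 | $(25,0)$ |
| 16 | $(9,-6)$ |
| 18 | $(25,-10)$, $(25,8)$ |
| 22 | $(27,6)$, $(81,-6)$, $(81,16)$ |

In five of them $p\mid t$, so $E$ is supersingular and multiplication by $p$ is purely inseparable. Two purely inseparable endomorphisms of the same degree differ by an automorphism. We exclude these five cases as follows.

* For $(27,6)$ and $(81,-6)$, write $\pi^2=qu$ with $u$ an automorphism. Taking traces gives $q\mid t^2-2q$, which is false.
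* For $(25,0)$, write $\pi=5u$. Then $u^2=-1$, so $j(E)=1728$. But this $j$-invariant is ordinary in characteristic $5\equiv1\pmod 4$.
* For $(9,-6)$ and $(25,-10)$ we have $\pi=-\sqrt q$. Then $\pi P=P$ gives $(1+\sqrt q)P=0$, although $1+\sqrt q<N$.

In both remaining cases,
$$q=p^d=r^2,\qquad t=2r-2,\qquad k=r-1 .$$
Let $\Phi\colon E\to E^{(r)}$ be the $r$-Frobenius isogeny. Its conjugate $\Phi^{(r)}$ maps $E^{(r)}$ to $E^{(q)}=E$. Put
$$\lambda=\hat\Phi-\Phi^{(r)}\colon E^{(r)}\to E .$$
Then $\lambda\Phi=r-\pi$ has degree $r^2-rt+q=2r$, so $\deg\lambda=2$. Moreover
$$\lambda(P^{(r)})=(r-\pi)P=kP .$$
Conjugating this equation gives $\lambda^{(r)}(P)=kP^{(r)}$. So $y$ and $y^{(r)}$ are linked. ∎

## 4. Finiteness of $J(\mathbb Q)$

**Lemma 4.** *Let $f$ be a normalized newform of weight 2 on $\Gamma_1(M)$, where either $M\le13$, or $M$ is even and $M\le22$. Then $L(f,1)\ne0$.*

*Proof.* Put $\rho=e^{-2\pi/\sqrt M}$. We first check that
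$$\sum_{n\ge2}|c_n|\rho^{n-1}<1. \tag{2}$$
We always have $\rho<0.27$. By (D), either $|c_2|\le\sqrt2$, or $M\le 13$, in which case $\rho<0.176$ and $|c_2|\le2\sqrt2$. Either way $|c_2|\rho<\frac12$. The remaining terms add up to at most
$$2\sqrt3\,\rho^2+\sum_{n\ge4}2n\rho^{n-1}=2\sqrt3\,\rho^2+\frac{2\rho^3(4-3\rho)}{(1-\rho)^2}<0.253+0.236<\tfrac12 .$$
This proves (2).

Let $h(y)=f(iy/\sqrt M)$ for $y>0$. By (D), $h(1/y)=\varepsilon y^2\,\overline{h(y)}$ with $\varepsilon=-w$. Put
$$S=h(1)=\sum_{n\ge1}c_n\rho^n,\qquad I=\frac{2\pi}{\sqrt M}\int_1^\infty h(y)\,dy=\sum_{n\ge1}\frac{c_n}{n}\rho^n .$$
The functional equation gives
$$S=\varepsilon\bar S,\qquad L(f,1)=\frac{2\pi}{\sqrt M}\int_0^\infty h(y)\,dy=I+\varepsilon\bar I .$$
By (2),
$$|S-I|\le\sum_{n\ge2}\Bigl(1-\frac1n\Bigr)|c_n|\rho^n<\rho-\sum_{n\ge2}\frac{|c_n|}{n}\rho^n\le|I| .$$
Therefore
$$\bar S\,L(f,1)=\bar SI+S\bar I=|S|^2+|I|^2-|S-I|^2>0. \qquad\blacksquare$$

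Every divisor $M$ of $N$ satisfies the hypothesis of Lemma 4. By (E), the group $J(\mathbb Q)$ is finite.

## 5. Proof of the theorem

Let $x=(E,P)\in Y(L)$. Let $e=[\mathbb Q(x):\mathbb Q]\le d$, and let $D$ be the sum of the $e$ Galois conjugates of $x$.

**Step 1: $\iota x$ is a conjugate of $x$ different from $x$.**

Fix an embedding $\overline{\mathbb Q}\subset\overline{\mathbb Q}_p$, and denote reduction by a tilde. The effective divisor $\tilde D$ has degree $e$ and is stable under Frobenius. So each of its points has degree at most $e$ over $\mathbb F_p$.

*Case (a): $\tilde D$ contains a non-cuspidal point.* By Lemma 3 this point has degree exactly $d$. Hence $e=d$ and $\tilde D$ is the sum of its $d$ conjugates. By the same lemma, $\iota$ permutes these and fixes none of them. In particular $\iota x\ne x$. The class of $D-\iota D$ lies in the finite group $J(\mathbb Q)$ and reduces to zero. By (C), $D$ is linearly equivalent to $D':=\iota D$.

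*Case (b): $\tilde D$ is supported on the cusps.* By (A) it lifts to an effective cuspidal divisor $D'$ defined over an unramified extension of $\mathbb Q_p$. Let $c$ be a rational cusp. The class of $D-ec$ is torsion because $J(\mathbb Q)$ is finite, and that of $D'-ec$ is torsion by (B). So the class of $D-D'$ is torsion and reduces to zero. By (C), $D$ is linearly equivalent to $D'$.

In case (b), $j(E)$ is not integral, so $\operatorname{End}_{\overline{\mathbb Q}}E=\mathbb Z$. If $\iota x=x$, some integer $\mu$ has degree $\mu^2=m$ and satisfies $\mu P=kP$. This forces $k\equiv\pm1\pmod N$, which is false. So again $\iota x\neq x$.

Now suppose, in either case, that $\iota D\ne D$. Then $D$ and $D'$ have disjoint supports: in (a) they are distinct Galois orbits, and in (b) the divisor $D'$ is cuspidal. Hence $D$ is the divisor of zeros of a function of degree $e\le d$. Lemma 2 gives $\iota D=D$, a contradiction. This completes Step 1.

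**Step 2: the automorphism $\sigma$, and $e=d$.**

Since $\iota$ is an automorphism over $\mathbb Q$, we have $\mathbb Q(\iota x)=\mathbb Q(x)$. By Step 1, $\iota x=x^\sigma$ for an automorphism $\sigma\ne1$ of $\mathbb Q(x)$. From $x^{\sigma^2}=\iota^2x=x$ we get $\sigma^2=1$. So $e$ is even, and it remains to exclude $N=22$, $e=2$.

That would be case (b), and the function with divisor $D-D'$ would have degree 2. By Lemma 2 it would identify $X/\iota$ with $\mathbb P^1$ over $\mathbb C$. Consider the map $\beta\colon(A,R)\mapsto(A,2R)$ from $X$ to the elliptic curve $X_1(11)$. The sum $\beta+\beta\iota$ factors through $X/\iota$, so it would be constant. Then $\beta\iota$ would be constant on each fibre of $\beta$. But as $(A,R)$ runs through a fibre, the curve underlying $\beta\iota(A,R)$ runs through the three quotients of $A$ by subgroups of order 2. These are non-isomorphic when $\operatorname{End}A=\mathbb Z$, a contradiction.

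Thus $e=d$ and $L=\mathbb Q(x)$. Let $K$ be the fixed field of $\sigma$.

**Step 3: assertions 1–3.**

The points $x$ and $x^\sigma$ are linked, so there is an isogeny $\mu\colon E\to E^\sigma$ of degree $m$ with $\mu P=kP^\sigma$. It is unique by (1), hence defined over $L$. Its conjugate satisfies $\mu^\sigma P^\sigma=kP$, so (1) gives $\mu^\sigma\mu=a$. This is assertion 1.

Let $B=\operatorname{Res}_{L/K}E$, so that $B(R)=E(L\otimes_KR)$ for every $K$-algebra $R$. Define $\theta\in\operatorname{End}_KB$ by
$$\theta(Q)=\mu^\sigma(Q^\sigma).$$
Then $\theta^2=\mu^\sigma\mu=a$, which gives a homomorphism $\mathbb Q[T]/(T^2-a)\to\mathbb Q\otimes\operatorname{End}_KB$. For $a<0$ it is injective because its source is a field. For $a=1$ it is injective because $\theta P=7P\ne\pm P$, so that $\theta\neq\pm1$. This is assertion 2.

Finally let $a<0$. Then $\mathbb Q\otimes E(L)=\mathbb Q\otimes B(K)$ is a vector space over $\mathbb Q(\sqrt a)$, so $E(L)$ has even rank. Suppose that a real place of $K$ does not split in $L$. Then $L\otimes_K\mathbb R\cong\mathbb C$, with $\sigma$ acting as complex conjugation. So $\theta$ is an antiholomorphic endomorphism of the complex torus $B(\mathbb R)=E(\mathbb C)$. It lifts to a map $z\mapsto\gamma\bar z$ of $\mathbb C$, whose square is multiplication by $|\gamma|^2$. Hence $a=|\gamma|^2\ge0$, a contradiction. This is assertion 3. ∎

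The companion result [BBDN, Theorem 11] also follows.

**Corollary.** *If $N=13$ or $16$, then $E\cong E^\sigma$ over $L$, and some quadratic twist of $E$ is defined over $\mathbb Q$. Every such twist has a cyclic $N$-isogeny over $\mathbb Q$.*

*Proof.* Here $\mu$ is an isomorphism $(E,\langle P\rangle)\to(E^\sigma,\langle P^\sigma\rangle)$, so $j(E)\in\mathbb Q$. Lemma 3 rules out case (a), so $\operatorname{Aut}_{\overline{\mathbb Q}}E=\{\pm1\}$. Hence any $E_0/\mathbb Q$ with $j(E_0)=j(E)$ is a quadratic twist of $E$ over $L$. Let $G\subset E_0$ correspond to $\langle P\rangle$. For each $s\in\operatorname{Gal}(\overline{\mathbb Q}/\mathbb Q)$ we have $(E_0,G^s)\cong(E_0,G)$. Since the only automorphisms of $E_0$ are $\pm1$, this gives $G^s=G$. ∎
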